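\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{examples*}{Examples}
\def\ee{\mathbb{E}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ai}{Ai}

\begin{document}

\title[Sample Covariance Matrices with Dependent Coordinates]
{Characteristic Polynomials of Sample Covariance Matrices with Dependent Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second-order correlation function of the characteristic polynomial
for the sample covariance matrix of independent isotropic vectors whose
coordinates may be dependent. An exact generating function reduces the problem
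to a single polynomial. By controlling its growth and its zeros, we obtain the
sine, Airy and Bessel kernels, and their real counterparts, under fourth-moment
conditions with optimal exponents.
\end{abstract}

\maketitle

\section{Introduction}

For data matrices with i.i.d.\ entries, \textsc{K\"osters} \cite{Ko1} found the
local limits of the second-order correlation function of the characteristic
polynomial in the bulk and at both edges of the spectrum. They depend on the
distribution only through a factor $\exp(b^*)$, where $b^*$ is the fourth
cumulant of an entry. We extend these theorems to observations whose
coordinates are not independent.

\medskip
\textbf{Complex Sample Covariance Matrices.}
Let $x$ be a random vector in $\mathbb C^m$ with law $P$, finite fourth moments
and $\ee\,xx^*=I$. For $n\ge m$, let $X$ be the matrix with rows
$x_1^*,\dots,x_n^*$, where the $x_i$ are independent copies of $x$. Put
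$$
f(n,m;\mu,\nu):=\ee\big(\det(X^*X-\mu)\det(X^*X-\nu)\big).
$$
We write $P_0$ for the standard complex Gaussian law, and we set $\gamma:=1$.

\medskip
\textbf{Real Sample Covariance Matrices.}
Here $x$ takes values in $\mathbb R^m$, the law $P_0$ is standard real Gaussian,
and $\gamma:=2$. The other definitions are unchanged.

\medskip
\textbf{Moment Conditions.}
As in \cite{Ko1}, we take $n=N$ and $m=N-\alpha$ with a fixed integer
$\alpha\ge0$, and let $N\to\infty$. The law $P$ depends on $N$. With
$\sigma:=P-P_0$, define two maps on complex $m\times m$ matrices by
$$
K_1(A):=\int (x^*Ax)\,xx^*\,d\sigma(x),\qquad
K_2(A):=\int (x^*A\bar x)\,xx^T\,d\sigma(x).
$$
They coincide in the real case. Let $\|\cdot\|$ be the operator norm and
$\|\cdot\|_2$ the Hilbert--Schmidt norm. Let $L,L_\infty\ge2$ be minimal such that
$$
\|K_i(A)\|_2\le L\|A\|_2,\qquad \|K_i(A)\|\le L_\infty\|A\|\qquad(i=1,2).
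$$
The $K_i$ are self-adjoint for the Hilbert--Schmidt product, and
$L\le L_\infty\le\sqrt m\,L$. In the real case, $L$ differs by at most $2$ from
the best constant in $\var(x^TAx)\le C\|A\|_2^2$. We use either of two conditions.

\begin{itemize}
\item[(A)] $L_\infty=O(N^{1-\delta})$ for some fixed $\delta\in(0,1)$.
\item[(B)] There are numbers $\varepsilon_N\to0$ and $t_N$ with $Nt_N\to\infty$ such that
\begin{align}
\var(x^*Ax)&\le\varepsilon_Nm^2\|A\|^2&&\text{for all $A$},\label{upper}\\
\var(x^*Ax)&\ge t_N\|A\|_2^2&&\text{for all Hermitian $A$}.\label{lower}
\end{align}
In the real case, \eqref{lower} is required for real symmetric $A$ only. In the
complex case, we also require $\ee|x^TAx|^2\le\varepsilon_Nm^2\|A\|^2$.
\end{itemize}

Inequality \eqref{upper} is the condition under which \textsc{Bai} and
\textsc{Zhou} \cite{BZ} prove the Mar\v cenko--Pastur law. Inequality
\eqref{lower} holds, for instance, if $x$ has an independent Gaussian summand
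with covariance $t_NI$.

We show that the bulk and hard edge theorems of \cite{Ko1} hold under (A) and
also under (B), with $\exp(b^*)$ replaced by the value $B(1)$ of an explicit
polynomial (Theorems \ref{bulk} and \ref{hard}). Both theorems can fail when $L$
is of order $N$. Under (A), the soft edge theorems hold for $L=o(N^{1/3})$, and
for $L=o(N^{2/3})$ after a shift of the edge. When $L$ is of order $N^{2/3}$, a
Gaussian average of the Airy kernel can appear (Theorem \ref{soft}). All three
limits hold for every isotropic log-concave law. We have not been able to decide
whether \eqref{lower} can be dropped from (B).

Among the earlier extensions of \cite{Ko1}, \textsc{K\"osters} \cite{Ko2} treats
other aspect ratios, and \textsc{Shcherbina} \cite{Sh} treats all even orders in
the bulk and at the soft edge, for complex entries with a symmetric distribution.
\textsc{Afanasiev} \cite{Af} allows growing fourth moments in sparse Hermitian
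matrices. These works all assume independent entries. For dependent coordinates,
\textsc{Ma}, \textsc{Fan} and \textsc{Misiakiewicz} \cite{MFM} prove soft edge
universality of the eigenvalues, which does not control expected products of
determinants. A Gaussian smearing of the edge is known for the eigenvalues of
sparse random graphs (see \textsc{Huang}, \textsc{Landon} and \textsc{Yau} \cite{HLY}).

The plan of first finding a generating function is that of \textsc{G\"otze} and
\textsc{K\"osters} \cite{GK}. We derive ours from the Grassmann representation
used in \cite{Sh}. Most of the work then goes into estimating the polynomial $B$.

\section{Generating Functions}

Let $f_0$ be the function $f$ for $P=P_0$. By Propositions 2.2 and 2.3 in \cite{Ko1},
\begin{multline}\label{gauss}
\sum_{k=0}^\infty\frac{f_0(k+\alpha,k;\mu,\nu)}{(k+\alpha)!\,k!}z^k=F_\alpha(z)\\
:=\exp\Big(-\frac{(\mu+\nu)z}{1-z}\Big)
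\sum_{k=0}^\infty\frac{(\mu\nu z)^k}{(k+\alpha)!\,k!}(1-z)^{-2k-\alpha-1-\gamma}.
\end{multline}
Put $\kappa_0:=1$ and
$$
\kappa_j:=\int\big(\det(x_a^*x_b)_{a,b\le j}\big)^2\,d\sigma(x_1)\cdots d\sigma(x_j),
\qquad
B(z):=\sum_{j=0}^m\frac{(m-j)!}{m!\,j!}\,\kappa_jz^j .
$$

\begin{proposition}\label{gf}
For every $P$ and every $n=m+\alpha$, the number $f(n,m;\mu,\nu)/(n!\,m!)$ is the
coefficient of $z^m$ in $B(z)F_\alpha(z)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the complex Grassmann algebra with generators $\chi^r_a$, where
$1\le r\le4$ and $1\le a\le m$. Let $\int_\Lambda$ extract the coefficient of
$\prod_a\chi^1_a\chi^2_a\chi^3_a\chi^4_a$. Put
$$
q(A):=\sum_{a,b}\chi^1_aA_{ab}\chi^2_b,\qquad q'(A):=\sum_{a,b}\chi^3_aA_{ab}\chi^4_b,
$$
so that $\int_\Lambda e^{q(A)+q'(A')}=\det A\det A'$. Further put $q:=q(I)$, $q':=q'(I)$ and
$$
\omega(x):=q(xx^*)\,q'(xx^*),\qquad
\mathcal G:=\int\omega\,dP_0,\qquad \mathcal K:=\int\omega\,d\sigma .
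$$
Since $q(xx^*)^2=q'(xx^*)^2=0$, independence and isotropy give
\begin{equation}\label{grass}
f(n,m;\mu,\nu)=\int_\Lambda e^{-\mu q-\nu q'}(1+q+q'+\mathcal G+\mathcal K)^n .
\end{equation}
Expand in powers of $\mathcal K$. If $x_1,\dots,x_j$ are linearly independent and
$y_1,\dots,y_j$ is an orthonormal basis of their span, then
\begin{equation}\label{gram}
\omega(x_1)\cdots\omega(x_j)=\big(\det(x_a^*x_b)\big)^2\,\omega(y_1)\cdots\omega(y_j).
\end{equation}
For dependent vectors the product vanishes. The elements $q,q',\mathcal G$ and the
functional $\int_\Lambda$ are invariant under unitary (in the real case, orthogonal)
changes of basis. We may therefore replace the $y_a$ by the first $j$ coordinate
vectors. Multiplying by $\omega(y_1)\cdots\omega(y_j)$ then deletes these
coordinates from the remaining integral. Hence
$$
f(n,m;\mu,\nu)=\sum_{j=0}^m\binom nj\kappa_j\,f_0(n-j,m-j;\mu,\nu).
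$$
Divide by $n!\,m!$ and use \eqref{gauss}.
\end{proof}

Let $\mathsf L_k^{(\alpha)}$ be the Laguerre polynomials. For $\mu,\nu>0$, put
\begin{align*}
\varphi_k(\mu)&:=\Big(\frac{k!}{(k+\alpha)!}\Big)^{1/2}\mu^{\alpha/2}e^{-\mu/2}\,\mathsf L_k^{(\alpha)}(\mu),\\
\mathcal F_N(\mu,\nu)&:=(\mu\nu)^{\alpha/2}e^{-(\mu+\nu)/2}\,\frac{f(n,m;\mu,\nu)}{n!\,m!}.
\end{align*}
By the Hille--Hardy formula (Equation (5.1.15) in \textsc{Szeg\H o} \cite{Sz}),
Proposition \ref{gf} reads
\begin{equation}\label{cd}
\mathcal F_N(\mu,\nu)=\sum_{j=0}^mw_j\,\varphi_{m-j}(\mu)\varphi_{m-j}(\nu),
\qquad \sum_{j=0}^\infty w_jz^j:=\frac{B(z)}{(1-z)^\gamma}.
\end{equation}

\begin{proposition}\label{pos}
Let $\theta\ge0$, and suppose that
$\theta\var_P(x^*Ax)+(1-\theta)\var_{P_0}(x^*Ax)\ge0$ for all Hermitian $A$. Then the
coefficients of $z^0,\dots,z^m$ in $B(\theta z)(1-z)^{-\gamma}$ are non-negative.
In particular, $w_0,\dots,w_m\ge0$.
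\end{proposition}

\begin{proof}
Replacing $\mathcal K$ by $\theta\mathcal K$ in \eqref{grass} replaces $B(z)$ by
$B(\theta z)$ in \eqref{cd}. Diagonalizing the quadratic form in the hypothesis, we
find Hermitian matrices $A_i$ with
$$
1+q+q'+\mathcal G+\theta\mathcal K=(1+q)(1+q')+\sum_iq(A_i)q'(A_i).
$$
Expand the $n$th power. Each term splits into an integral over $\chi^1,\chi^2$ and
one over $\chi^3,\chi^4$. The first has the integrand
$e^{-\mu q}(1+q)^{n-j}q(A_{i_1})\cdots q(A_{i_j})$. From the last $j$ factors, only
monomials $\prod_{a\in J}\chi^1_a\chi^2_a$ contribute. Their coefficients add up to
the coefficient $d_{\mathbf i}$ of $s_1\cdots s_j$ in $\det(I+\sum_ls_lA_{i_l})$,
which is real. The integral thus equals
$d_{\mathbf i}\,(m-j)!\,\mathsf L_{m-j}^{(\alpha)}(\mu)$. It follows that
$\varphi_{m-j}(\mu)\varphi_{m-j}(\nu)$ occurs with a positive multiple of
$\sum_{\mathbf i}d_{\mathbf i}^2$. These products are linearly independent, so the
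assertion follows.
\end{proof}

\section{Outline of the Asymptotic Analysis}

For $\gamma=1$, the limits will be the kernels
\begin{gather*}
\mathbb S_1(x,y):=\frac{\sin\pi(x-y)}{\pi(x-y)},\qquad
\mathbb A_1(x,y):=\frac{\ai(x)\ai'(y)-\ai'(x)\ai(y)}{x-y},\\
\mathbb J_{\alpha,1}(x,y):=\frac{J_\alpha(\sqrt x)\sqrt y\,J_\alpha'(\sqrt y)
-\sqrt x\,J_\alpha'(\sqrt x)J_\alpha(\sqrt y)}{2(x-y)}.
\end{gather*}
For $\gamma=2$, they will be the differentiated kernels of \cite{Ko1},
$$
\mathbb S_2:=\frac{(\partial_y-\partial_x)\mathbb S_1}{x-y},\quad
\mathbb A_2:=\frac{(\partial_y-\partial_x)\mathbb A_1}{x-y},\quad
\mathbb J_{\alpha,2}:=\frac{(y\partial_y-x\partial_x)\mathbb J_{\alpha,1}}{x-y}.
$$
The usual integral formula for $\mathbb A_1$ yields, in both cases,
\begin{equation}\label{airyint}
\mathbb A_\gamma(x,y)=\int_0^\infty t^{\gamma-1}\ai(x+t)\ai(y+t)\,dt .
\end{equation}

Throughout, $N$ is large and $c,C$ are positive constants independent of $N$.
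We need two classical facts on Laguerre functions. With $\tilde k:=4k+2\alpha+2$,
\begin{equation}\label{lag}
|\varphi_k(x)|\le C\,\frac{\exp\big(-c\,(x-\tilde k)_+^{3/2}x^{-1/2}\big)}
{(x+1/\tilde k)^{1/4}\,(\tilde k^{1/3}+|x-\tilde k|)^{1/4}}
\qquad(k\ge0,\ x>0)
\end{equation}
(see Section 2 in \textsc{Muckenhoupt} \cite{Mu}). In particular, $|\varphi_k|\le C$.
Moreover, by Theorem 8.22.8 in \cite{Sz}, locally uniformly in $s$,
\begin{equation}\label{pr}
(-1)^k(2k)^{1/3}\varphi_k(4k+2^{4/3}k^{1/3}s)\longrightarrow\ai(s)\qquad(k\to\infty).
\end{equation}

In the Gaussian case, $w_j=(j+1)^{\gamma-1}$. Our aim is to show that in general
$w_j$ is close to $B(1)(j+1)^{\gamma-1}$. An upper bound on $B$ is not enough for
this, since a zero near $z=1$ could cancel the pole in \eqref{cd}. Under (B), such
zeros will be excluded by Proposition \ref{pos}. Under (A), they are excluded by
the second of the following results, both of which are proved in Section 4.

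\begin{proposition}\label{growth}
We have $|B(z)|\le\exp(CL'(1+|z|^2))$ for all $z\in\mathbb C$, with $L'=L$ under
{\rm(A)} and with some $L'=o(N)$ under {\rm(B)}.
\end{proposition}

\begin{proposition}\label{zeros}
Under {\rm(A)}, there is $\delta'=\delta'(\delta)>0$ such that $B(z)\ne0$ for
$|z|\le N^{\delta'}$.
\end{proposition}

\begin{corollary}\label{log}
Under {\rm(A)}, we have $B(1)>0$ and $|\log B(z)|\le CL$ for $|z|\le2$.
If $L=N^{o(1)}$, then {\rm(A)} holds and, with $x'$ an independent copy of $x$,
\begin{equation}\label{const}
\log B(1)=\Big(\frac{\var|x|^2}{m}-\gamma\Big)
+\frac12\Big(\frac{\ee|x^*x'|^4}{m^2}-1-\gamma\Big)+o(1).
\end{equation}
\end{corollary}

\begin{proof}
Write $\log B(z)=\sum_{k\ge1}\ell_kz^k$; the $\ell_k$ are real. The
Borel--Carath\'eodory inequality gives $|\ell_k|\le CLr^{2-k}$ for
$1\le r\le N^{\delta'}$. This proves the first two assertions, and also
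$\log B(1)=\ell_1+\ell_2+O(LN^{-\delta'})$. Here $\ell_1=\kappa_1/m$ is the first
bracket in \eqref{const}. Further,
$$
\kappa_2=\kappa_1^2-2\|K_1(I)\|_2^2+\ee|x^*x'|^4-(1+\gamma)m^2+O(Lm),
$$
where $|\kappa_1|\le Lm$ and $\|K_1(I)\|_2^2\le L^2m$. So
$\ell_2=\kappa_2/(2m(m-1))-\ell_1^2/2$ equals the second term in \eqref{const}
up to $O(L^2/m)$.
\end{proof}

\begin{examples*}
(i) For the i.i.d.\ entries of \cite{Ko1}, $K_i(A)$ is $b^*$ times the diagonal part
of $A$. Thus $L=L_\infty=\max(2,|b^*|)$ and $B(z)=\sum_{j\le m}(b^*z)^j/j!$.

(ii) If $x\in\mathbb R^m$ is isotropic and log-concave, its Poincar\'e constant is
$O(\log m)$ by \textsc{Klartag} \cite{Kl}. Hence $L=O(\log m)$.

(iii) Let $m$ be an odd prime and $x_a=\exp(2\pi i(sa^2+ta)/m)$. Here $s,t$ are
independent, $t$ is uniform modulo $m$, and $s$ is uniform on a set of
$(\vartheta+o(1))m$ residues, $\vartheta>0$. For the full set of residues, $K_1$ and
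$K_2$ are those of i.i.d.\ uniform phases, so $L=O(1)$ by domination. Gauss sums and
\eqref{const} give $\log B(1)\to-1+\frac12(\vartheta^{-1}-1)$. Thus the second term
in \eqref{const}, which tends to zero in (i), is needed in general.
\end{examples*}

\section{Growth and Zeros of the Polynomial $B$}

Make $\Lambda$ a Hilbert space with norm $|\cdot|$ by declaring the monomials
orthonormal, and write $u=(r,a)$ for the index of a generator. An element $U$ also
acts by left multiplication. We write $\|U\|$ for the norm of this operator and
$U(0)$ for the constant term of $U$. The adjoint of $\chi_u$ is the left derivative
$\partial_u$, and $\|\sum_ux_u\chi_u\|=|x|$. The operator
$\mathcal N:=\sum_u\chi_u\partial_u$ counts the degree, and we put
$|\nabla\Phi|^2:=\sum_u|\partial_u\Phi|^2=\langle\Phi,\mathcal N\Phi\rangle$.

For odd $U$, moving all derivatives to the right (Wick's theorem) gives
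\begin{equation}\label{wick}
U^*U+UU^*=\sum_{J\ne\emptyset}(-1)^{|J|-1}(\partial_JU)(\partial_JU)^*,
\end{equation}
where $J$ runs over sets of indices. The idea of bounding an odd operator through
this anticommutator goes back to \textsc{Bell} \cite{Be}. We use it in the manner of
\textsc{Christiansen} \cite{Ch}.

Let $\Delta:=\sum_a(\partial^2_a\partial^1_a+\partial^4_a\partial^3_a)$, so that
$(e^\Delta U)(0)=\int_\Lambda e^{q+q'}U$. The operators $\partial_u':=[\Delta,\chi_u]$
are a signed permutation of the $\partial_u$. The operators
$\hat\chi_u:=e^\Delta\chi_ue^{-\Delta}=\chi_u+\partial'_u$ anticommute, and
$\hat\chi_u\hat\chi_v^*+\hat\chi_v^*\hat\chi_u=2\delta_{uv}$. Put
$$
\Psi_\lambda:=e^\Delta e^{\lambda\mathcal K/m}\in\Lambda,\qquad
T_u:=m^{-1}(\partial_u\mathcal K)(\hat\chi).
$$
Then $\Psi_\lambda\ne0$, since $e^\Delta$ is invertible. By differentiation and by \eqref{gram},
\begin{equation}\label{sd}
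\partial_u\Psi_\lambda=\lambda T_u\Psi_\lambda,\qquad
Z(\lambda):=\Psi_\lambda(0)=\sum_{j=0}^m\frac{\kappa_j}{j!\,m^j}\lambda^j .
\end{equation}
The coefficients of $\mathcal K$ form the tensor
$K_{abcd}:=\int x_a\bar x_bx_c\bar x_d\,d\sigma$. A \emph{flattening} of a tensor is
the matrix obtained by dividing its indices into non-empty sets of row and column
indices. Up to transposition and conjugation, the flattenings of $K$ with two
indices on each side are $K_1$ and $K_2$. Isotropy implies $K_i\ge-2$. We define
$M_i\ge0$ like $K_i$, with $P$ in place of $\sigma$.

\begin{lemma}\label{psi}
Let $\sigma=P-P_0$, where for this lemma $P,P_0$ are any laws with finite fourth
moments. If $\ee|x|^4\le3m^2$ and $-2\le K_i\le L$ with $L\ge2$, then
$|\Psi_\lambda|\le\exp(CL(1+|\lambda|^2))$.
\end{lemma}

\begin{proof}
From $(L-K_i)(K_i+2)\ge0$ and $K_i\le M_i$ we get
\begin{equation}\label{square}
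K_i^2\le L(M_i+2).
\end{equation}
Taking the trace gives $\sum|K_{abcd}|^2\le CLm^2$. Apply \eqref{wick} to $T_u$, with
the generators $\hat\chi_u/\sqrt2$, and drop the negative terms. For $|\Phi|=1$ this yields
$$
\sum_u\big(|T_u\Phi|^2+|T_u^*\Phi|^2\big)
\le CL+\frac C{m^2}\sum_{u,v}\big|(\partial_v\partial_u\mathcal K)(\hat\chi)^*\Phi\big|^2 .
$$
For fixed upper indices, the last sum is the squared norm of a flattening of $K$
applied to a $\Lambda$-valued matrix $(\hat\chi^{r*}_c\hat\chi^{s*}_d\Phi)_{c,d}$.
By \eqref{square}, it is at most $CL(\ee|x|^4+m^2)$. Therefore
\begin{equation}\label{tt}
\sum_u(T_u^*T_u+T_uT_u^*)\le CL,\qquad
|\nabla\Psi_\lambda|\le C|\lambda|\sqrt L\,|\Psi_\lambda|,
\end{equation}
where the second bound uses \eqref{sd}. By Euler's identity,
$$
4\,\frac{d\Psi_\lambda}{d\lambda}=\sum_u\hat\chi_uT_u\Psi_\lambda
=\Big(\sum_u(\chi_uT_u-T_u\partial'_u)+\frac2m(\Delta\mathcal K)(\hat\chi)\Big)\Psi_\lambda .
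$$
Here $\Delta\mathcal K=q(K_1(I))+q'(K_1(I))$. The trace norm of $K_1(I)$ is at most
$Lm$, so the last operator in the bracket has norm at most $CL$. With \eqref{tt} we obtain
$|\langle\Psi_\lambda,d\Psi_\lambda/d\lambda\rangle|\le CL(1+|\lambda|)|\Psi_\lambda|^2$.
Integrate along a ray, starting from $\Psi_0=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
The $j$th coefficient of $B$ is that of $Z$ times $m^j(m-j)!/m!\le e^j$. By Cauchy's
estimates, it suffices to prove the bound for $Z$. Under (A), this is Lemma \ref{psi}.

Assume (B), with $\varepsilon:=\varepsilon_N>0$. The non-commutative little
Grothendieck inequality (see \textsc{Haagerup} \cite{Ha}) states that for a linear
map $T$ from matrices to a Hilbert space there are $\varrho_1,\varrho_2\ge0$ of trace one with
$$
|T(A)|^2\le\|T\|^2\big(\tr\varrho_1A^*A+\tr\varrho_2AA^*\big).
$$
Apply it to $A\mapsto x^*Ax-\tr A\in L^2(P)$ and, in the complex case, to
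$A\mapsto x^TAx$. Let $\varrho$ be the sum of the resulting matrices and their complex
conjugates. It is real, and $\tr\varrho\le8$. After a rotation,
$D:=(I+m\sqrt\varepsilon\,\varrho)^{1/2}$ is diagonal, with entries $d_a\ge1$.

Since $\|D^{-1}\varrho D^{-1}\|\le(m\sqrt\varepsilon)^{-1}$, the image of $\sigma$
under $x\mapsto D^{-1}x$ satisfies the hypotheses of Lemma \ref{psi} with
$L':=2+2m\sqrt\varepsilon$. Let $\tilde\Psi_\lambda$ be the corresponding vector.
Rescaling the generators gives $Z(\lambda)=(e^{\tilde\Delta}\tilde\Psi_\lambda)(0)$,
where $\tilde\Delta$ is $\Delta$ with its $a$th summand multiplied by $d_a^2-1$.
The functional $\Phi\mapsto(e^{\tilde\Delta}\Phi)(0)$ has norm
$\prod_a(1+(d_a^2-1)^2)\le\exp(8m\sqrt\varepsilon)$, and the bound follows.
\end{proof}

The proof of Proposition \ref{zeros} requires two more estimates.

\begin{lemma}\label{quartic}
Let $O$ be a tensor with four indices, all of whose flattenings have norm at most $1$.
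Let $\hat O$ be $\sum O_{tuvw}\chi_t\chi_u\partial_v\partial_w$ or
$\sum O_{tuvw}\chi_t\partial_u\partial_v\partial_w$. Then
$|\langle\Phi,\hat O\Phi\rangle|\le C|\nabla\Phi|^2$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $\beta$ be the best constant for the given $m$. It is finite, because $\hat O$ and
$\hat O^*$ annihilate the constants. Write $\hat O=\sum_u\chi_uV_u$ in the first case and
$\hat O=\sum_uV_u\partial_u$ in the second, so that $V_u$ is of type $\chi\partial\partial$. Then
$$
|\langle\Phi,\hat O\Phi\rangle|^2\le|\nabla\Phi|^2\,
\Big\langle\Phi,\sum_u(V_u^*V_u+V_uV_u^*)\Phi\Big\rangle .
$$
Move all derivatives to the right. The terms of degree six cancel, and there is no
constant term. Boundedly many terms of types $\chi\chi\partial\partial$ and
$\chi\partial$ remain. Their tensors are contractions of $O$ with $\bar O$ in which
each factor keeps a free index. In any flattening of such a tensor, one factor
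carries a column index and the other a row index. The flattening is then a product
of flattenings of the two factors, tensored with identities, and has norm at most $1$.
Hence $\beta^2\le C(\beta+1)$.
\end{proof}

For the rest of this section we assume (A) and put $\eta:=m^{-\delta/2}$. The matrix
$\ee|x|^2xx^*=K_1(I)+(m+\gamma)I$ has norm at most $Cm$, and $M_i\le Cm$. The same is
true for $P_0$. For a unit vector $y$, \eqref{square} gives
$\sum_b\|K_1(ye_b^*)\|_2^2\le CLm$. Consequently,
\begin{equation}\label{flat0}
\text{all flattenings of $K/m$ have norm at most $C\eta$.}
\end{equation}
Next, let $h\in\{1,2\}$, and let $H(x)$ be operators with $\|H(x)\|\le C|x|^h$. Then
\begin{equation}\label{flat1}
\text{all flattenings of }\ \frac1m\int x^{\otimes(4-h)}\otimes H(x)\,d\sigma(x)\
\text{ have norm at most $C$.}
\end{equation}
Here the flattenings are block operators, and any factor $x$ may be conjugated. To
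see \eqref{flat1}, test against two vectors and apply the Cauchy--Schwarz inequality
for $P+P_0$. A side with one index takes a factor $|x|$ and is controlled by
$\int|x|^2xx^*$. A side with two indices is controlled by $M_i$ and its Gaussian counterpart.

We now consider tensors $U=(U_{a_1\dots a_p})$ whose entries are elements of $\Lambda$
of one parity and of degree bounded independently of $m$. A \emph{derivative} of $U$
is a tensor $(\partial^{r_1}_{b_1}\cdots\partial^{r_l}_{b_l}U_{a_1\dots a_p})$, with
$l\ge0$ and fixed upper indices. We call $U$ \emph{regular of order $k$} if every
flattening of every derivative has norm at most $C$, and its constant term has norm
at most $C\eta^k$. For example, $(\chi^r_a)_a$ is regular of order $0$.

\begin{lemma}\label{regular}
{\rm(a)} If $(U_a)$ is odd and regular, then $\|\sum_ax_aU_a\|\le C|x|$.

{\rm(b)} Contract three indices of $K/m$ with three odd one-index tensors, or with an
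odd one-index tensor and an even two-index tensor, or with one three-index tensor.
If these tensors are regular, with orders adding up to $k$, then the result is
regular of order $k+1$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{wick}. Indeed, the terms with $|J|=l$ are bounded by the
flattenings with row index $a$ and column indices $b_1,\dots,b_l$.

For (b), apply the product rule. A derivative of the result is a sum of boundedly
many contractions of $K/m$ with derivatives of the given tensors, which we call
factors. The free indices are the differentiation indices and one index $a$ of $K$.
Fix a flattening in which $a$ is a column index; the other case is symmetric. Call a
factor \emph{closed} if it has no free index, \emph{late} if it has a free row index,
and \emph{early} otherwise. At least one factor is late, so the closed factors occupy
at most two indices of $K$. Contract them with $K/m$ and call the result the core.
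By (a), \eqref{flat0} and \eqref{flat1}, its flattenings are bounded.

The factors commute up to sign. Our flattening is therefore, up to sign, a product
of three block operators. First, the early factors map their free indices to the
indices they share with $K$. Next, the core maps these indices and $a$ to the indices
it shares with the late factors. Finally, the late factors map the shared indices and
their free column indices to their free row indices. Each of the three operators is bounded.

The constant terms factor in the same way. There a closed odd factor vanishes. A
closed two-index factor becomes a scalar matrix, to which a map of norm at most
$L_\infty/m\le C\eta$ is applied. If no factor is closed, \eqref{flat0} applies. In each
case the core supplies the additional factor $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zeros}]
We first show that the equations \eqref{sd} have no non-zero solution with vanishing
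constant term. To this end we divide by the exponential of an approximate solution,
as in the coupled cluster method of \textsc{Coester} and \textsc{K\"ummel} \cite{CK}.

For even $S\in\Lambda$, put $\phi_u:=\chi_u+(\partial'_uS)$, so that
$e^{-S}\hat\chi_ue^S=\phi_u+\partial_u'$. Then $\Phi:=e^{-S}\Psi_\lambda$ satisfies
\begin{equation}\label{conj}
\partial_u\Phi=\Big(\frac\lambda m(\partial_u\mathcal K)(\phi+\partial')-(\partial_uS)\Big)\Phi .
\end{equation}
Move all derivatives in the bracket to the right, and let $E_u$ be the part in which
no derivative acts on $\Phi$. Then $E_u+(\partial_uS)$ is a sum of contractions of
$\lambda K/m$ with tensors of the forms $\phi\phi\phi$, $\phi\,(\partial'\phi)$ and
$(\partial'\partial'\phi)$.

Write $\log\Psi_\lambda=\sum_{k\ge1}\lambda^kS_k$ as a formal power series; $S_k$ is
even and has degree at most $4k$. If $S$ is the whole series, then $\Phi=1$ and
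$E_u=0$. Comparing powers of $\lambda$ and using Lemma \ref{regular}, we see by
induction that $(\partial^r_aS_k)_a$ is regular of order $k$.

Put $\rho:=\eta^{1/4}$. Choose integers $l_0,k_0$, depending only on $\delta$, with
$\rho^{l_0}\le m^{-2}$ and $\eta^{k_0}\le m^{-l_0-2}$. From now on,
$S:=\sum_{k\le k_0}\lambda^kS_k$. Then $E_u$ is a polynomial in $\lambda$ of degree at
most $3k_0+1$, whose coefficients are odd and regular of order at least $k_0$.

Multiply \eqref{conj} by $\chi_u$, sum over $u$, and put $\Phi_\rho:=\rho^{\mathcal N}\Phi$.
This gives an equation $\mathcal N\Phi_\rho=\mathcal D\Phi_\rho$, in which a term raising
the degree by $s$ has acquired the factor $\rho^s$. Our norm bounds pass to homogeneous
components, by averaging over conjugation with the unitaries $e^{it\mathcal N}$. With
$C_\lambda:=C(1+|\lambda|)^{3k_0+1}$, we estimate
$\langle\Phi_\rho,\mathcal D\Phi_\rho\rangle$ according to the number of derivatives
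acting on $\Phi_\rho$.

\emph{Three derivatives.} By \eqref{flat0} and Lemma \ref{quartic}, these terms
contribute at most $C_\lambda\,\eta\rho^{-2}|\nabla\Phi_\rho|^2$.

\emph{Two derivatives.} These terms are of type $\chi\,\phi\,\partial\partial$. The
linear part of $\phi$ is given by matrices of norm at most $C(1+|\lambda|)^{k_0}$. By
Lemma \ref{quartic}, it contributes at most $C_\lambda\,\eta|\nabla\Phi_\rho|^2$. The other
parts raise the degree by at least two and have the form $\sum\chi_uA_{uv}\partial_v$.
Here $(A_{uv})$ is bounded by Lemma \ref{regular}\,(a) and \eqref{flat1} with $h=2$.
They contribute at most $C_\lambda\,\rho^2|\nabla\Phi_\rho|^2$.

\emph{One derivative.} These terms are $\sum\chi_uA_{uv}\partial_v$, where $A$ contracts
$\lambda K/m$ with $\phi\phi$ or $(\partial'\phi)$. The constant term of $A$ has norm
at most $C_\lambda\eta$ by (A), and the rest is bounded by \eqref{flat1}. The
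contribution is at most $C_\lambda(\eta+\rho^2)|\nabla\Phi_\rho|^2$.

\emph{No derivative.} The component of $E_u$ of degree $l$ has norm at most $C_\lambda$
by Lemma \ref{regular}\,(a). Summing its coefficients gives the second bound
$C_\lambda m^l\eta^{k_0}$. Use the first for $l\ge l_0$ and the second for $l<l_0$.
After rescaling, $\sum_u\chi_uE_u$ then has norm at most $C_\lambda/m$.

Altogether,
$$
|\nabla\Phi_\rho|^2\le C_\lambda\big(\eta^{1/2}|\nabla\Phi_\rho|^2+m^{-1}|\Phi_\rho|^2\big).
$$
Choose $\delta'>0$ so small that $C_\lambda\eta^{1/2}\to0$ uniformly for
$|\lambda|\le6N^{\delta'}$. If $Z(\lambda)=0$ in this disc, then $\Phi_\rho(0)=0$ and so
$|\Phi_\rho|\le|\nabla\Phi_\rho|$. This forces $\Phi_\rho=0$, contradicting
$\Psi_\lambda\ne0$. Thus $Z$ has no zeros in the disc.

To pass to $B$, we use Szeg\H o's composition theorem (Theorem 16.1 in
\textsc{Marden} \cite{Ma}, applied to the reversed polynomials): if
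$\sum_j\binom mja_jz^j$ and $\sum_j\binom mja'_jz^j$ have no zeros in $|z|<r$ and
$|z|<r'$ respectively, then $\sum_j\binom mja_ja'_jz^j$ has none in $|z|<rr'$. In this
sense, $B$ is the composition of $Z$ with $\sum_{j\le m}(mz)^j/j!$. For $|z|\le1/5$, the
latter differs from $e^{mz}$ by at most $(e/5)^m<e^{-m/5}$, so it does not vanish.
\end{proof}

\section{Asymptotics in the Bulk of the Spectrum}

Let $g(\xi):=\sqrt{\xi(4-\xi)}/(2\pi\xi)$ be the Mar\v cenko--Pastur density.

\begin{theorem}\label{bulk}
Assume {\rm(A)} or {\rm(B)}, in the complex or the real case. Then $B(1)>0$ for large
$N$, and for $\xi\in(0,4)$ and $\mu,\nu\in\mathbb R$,
$$
\lim_{N\to\infty}
\frac{\mathcal F_N\big(N\xi+\mu/g(\xi),\,N\xi+\nu/g(\xi)\big)}
{B(1)\,g(\xi)\,\big(N\xi g(\xi)^2\big)^{\gamma-1}}=\mathbb S_\gamma(\mu,\nu).
$$
\end{theorem}

\begin{proof}
Put $d:=0$ if $\gamma=1$ and $d:=-B'(1)$ if $\gamma=2$. Define a polynomial
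$R(z)=\sum_jr_jz^j$ by $B(z)=B(1)+d(1-z)+(1-z)^\gamma R(z)$. Then
\begin{equation}\label{split}
w_j=B(1)(j+1)^{\gamma-1}+d+r_j .
\end{equation}
We claim that $B(1)>0$ and that, for each fixed $\epsilon>0$,
\begin{equation}\label{claim}
\frac{d}{B(1)}=o(N),\qquad \sum_j\frac{|r_j|}{B(1)}=o(N^\gamma),\qquad
\sum_{j\ge\epsilon N}\frac{|r_j|}{B(1)}=O(e^{-cN}).
\end{equation}

This implies the theorem. Indeed, let $\mathcal F_N^{(1)}$ and $\mathcal F_N^{(2)}$ be
the function $\mathcal F_N$ for complex and real Gaussian vectors. By \eqref{cd} and \eqref{split},
\begin{equation}\label{three}
\mathcal F_N(x,y)=B(1)\mathcal F_N^{(\gamma)}(x,y)+d\,\mathcal F_N^{(1)}(x,y)
+\sum_jr_j\,\varphi_{m-j}(x)\varphi_{m-j}(y).
\end{equation}
For Gaussian vectors, the assertion is contained in Theorems 4.1 and 4.2 of \cite{Ko1}.
Hence the first term gives the stated limit, and the second is negligible. For
$j<\epsilon N$ with $4(1-\epsilon)>\xi$, \eqref{lag} bounds the product of Laguerre
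functions by $C/N$. For the other $j$ it is bounded by $C$. So the third term is
$o(B(1)N^{\gamma-1})$.

\medskip
We first prove \eqref{claim} under (A). Corollary \ref{log} gives $B(1)\ge e^{-CL}$,
$d=O(LB(1))$ and $R(1)=O(L^\gamma B(1))$. Cauchy's estimate on $|z|=2$ gives
$|r_j|\le B(1)e^{CL}2^{-j}$. This proves the first and third relations, and it shows
that $\sum_{j>C'L}|r_j|\le B(1)$ for a suitable $C'$. For $j\le C'L$, the inequality
$w_j\ge0$ implies $r_j\ge-CL^{\gamma-1}B(1)$. Therefore
$$
\sum_j|r_j|=R(1)+2\sum_j\max(-r_j,0)=O(L^\gamma B(1)).
$$

Now assume (B). By Proposition \ref{growth} and Cauchy's estimate on $|z|=4$, there is
$j_0$ with $\sqrt m\le j_0=o(m)$ such that $|r_j|\le2^{-j}$ for $j\ge j_0$. The same holds
for the remainders belonging to $B(\theta z)$, uniformly in $0\le\theta\le2$. Put
$W:=\sum_{j\le m}w_j\ge w_0=1$. The affine function $w_j-r_j$ of $j$ has $\ell^1$-norm
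$O(W)$ on $[j_0,m]$. Hence $B(1)=O(Wm^{-\gamma})$ and $d=O(W/m)$, and its $\ell^1$-norm on
$[0,j_0]$ is $o(W)$. As $w_j\ge0$, it follows that
\begin{equation}\label{mass}
\sum_j|r_j|=R(1)+o(W)=O(W),\qquad R(1+s/m)=R(1)+o(W),
\end{equation}
locally uniformly in $s\in\mathbb C$. Pass to a subsequence along which
$m^\gamma B(1)/W$, $md/W$ and $R(1)/W$ have limits $a_0,a_1,a_2$. Then, locally uniformly,
$$
m^\gamma W^{-1}B(1+s/m)\longrightarrow p(s):=a_0-a_1s+a_2(-s)^\gamma .
$$
Since $Nt_N\to\infty$, condition \eqref{lower} allows us to apply Proposition \ref{pos}
with $\theta=1+s/m$ for every fixed real $s$. Consider the coefficient with index
$\lfloor tm\rfloor$, where $0<t\le1$.

For $\gamma=1$, we obtain $p(s)=a_0-a_2s\ge0$ for all real $s$, and thus $a_2=0$. For
$\gamma=2$, we obtain $tp(s)-p'(s)\ge0$. Letting $t\to0$ gives $p'\le0$ on $\mathbb R$,
so $a_2=0$ and $a_1\ge0$. Taking $t=1$ and $s\to\infty$ then gives $a_1=0$.

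The subsequence was arbitrary, so $d=o(W/m)$ and, by \eqref{mass}, $\sum_j|r_j|=o(W)$.
Summing \eqref{split} now shows that $B(1)\sim\gamma Wm^{-\gamma}$. This proves \eqref{claim}.
\end{proof}

\begin{remark*}
One cannot allow $\delta=0$ in (A), or a small constant $\varepsilon_N$ in (B). Take
i.i.d.\ entries with $b^*=\vartheta N$, where $0<\vartheta<1$. By Proposition \ref{gf},
$\mathcal F_N/B(1)$ is the average of $\mathcal F^{(\gamma)}_{N-j}$ over a Poisson variable
$j$ of mean $\vartheta N$, conditioned on $j\le m$. For $\xi>4(1-\vartheta)$, the limit in
Theorem \ref{bulk} is then zero, by \eqref{lag}.
\end{remark*}

\section{Asymptotics at the Soft Edge of the Spectrum}

Under (A), define
$$
\tau_N:=\frac{d}{ds}\log B(e^s)\Big|_{s=0},\qquad
v_N:=\frac{d^2}{ds^2}\log B(e^s)\Big|_{s=0}.
$$
Both numbers are $O(L)$ by Corollary \ref{log}.

\begin{theorem}\label{soft}
Assume {\rm(A)}, in the complex or the real case, and suppose that
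$N^{-2/3}v_N\to v\in\mathbb R$. Then $v\ge0$. Let $Y$ be a centered Gaussian variable
of variance $2^{4/3}v$. For $\mu,\nu\in\mathbb R$, setting
$x_N(\mu):=4(N-\tau_N)+2^{4/3}N^{1/3}\mu$, we have
$$
\lim_{N\to\infty}2^{(2+2\gamma)/3}N^{(2-\gamma)/3}\,
\frac{\mathcal F_N(x_N(\mu),x_N(\nu))}{B(1)}=\ee\,\mathbb A_\gamma(\mu+Y,\nu+Y).
$$
In particular, the limit is $\mathbb A_\gamma(\mu,\nu)$ if $L=o(N^{2/3})$. If
$L=o(N^{1/3})$, the shift $\tau_N$ may be omitted.
\end{theorem}

\begin{proof}
Let $\pi_N$ be the measure with mass $w_j/(B(1)N^{\gamma/3})$ at the point
$t_j:=(j-\tau_N)N^{-1/3}$, for $0\le j\le m$. It is positive by Proposition \ref{pos}.
Fix $s>0$ and put $z:=\exp(-sN^{-1/3})$. By Corollary \ref{log},
$$
\log\frac{B(z)}{B(1)}=-s\tau_NN^{-1/3}+\tfrac12s^2v_NN^{-2/3}+O(L/N).
$$
For $j>m$, \eqref{split} gives $w_j=O(jB(1))$, so these terms of $\sum_jw_jz^{j-\tau_N}$
are negligible. Therefore
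$$
\int e^{-st}\,d\pi_N(t)\longrightarrow s^{-\gamma}e^{vs^2/2}\qquad(s>0).
$$
The limit must be log-convex, whence $v\ge0$. It is the Laplace transform of the
convolution $\pi$ of $\mathbf 1_{\{t>0\}}t^{\gamma-1}dt$ with the centered Gaussian law of
variance $v$. By the continuity theorem for moment generating functions, the finite
measures $e^{-t}d\pi_N$ converge weakly to $e^{-t}d\pi$.

By \eqref{pr}, uniformly for bounded $t_j$,
$$
(2N)^{2/3}\varphi_{m-j}(x_N(\mu))\,\varphi_{m-j}(x_N(\nu))
=\ai(\mu+2^{2/3}t_j)\ai(\nu+2^{2/3}t_j)+o(1).
$$
By \eqref{lag}, the left-hand side is $O(e^{-t_j})$ for all $j\le m$. Hence \eqref{cd} yields
$$
\frac{(2N)^{2/3}}{N^{\gamma/3}}\,\frac{\mathcal F_N(x_N(\mu),x_N(\nu))}{B(1)}
\longrightarrow\int\ai(\mu+2^{2/3}t)\ai(\nu+2^{2/3}t)\,d\pi(t).
$$
A change of variables and \eqref{airyint} give the stated limit. The convergence is
locally uniform in $\mu,\nu$, which proves the last assertion.
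\end{proof}

\begin{remark*}
For i.i.d.\ entries with $1\le b^*=O(N^{2/3})$, we have $\tau_N\sim v_N\sim b^*$. So the
shift is needed when $b^*$ is of order $N^{1/3}$, and $v=\vartheta>0$ when
$b^*=\vartheta N^{2/3}$. Both thresholds in Theorem \ref{soft} are therefore sharp.
\end{remark*}

\section{Asymptotics at the Hard Edge of the Spectrum}

\begin{theorem}\label{hard}
Assume {\rm(A)} or {\rm(B)}, in the complex or the real case. Then, for $\mu,\nu>0$,
$$
\lim_{N\to\infty}\frac{\mathcal F_N(\mu/4N,\nu/4N)}{(4N)^\gamma\,B(1)}
=\mathbb J_{\alpha,\gamma}(\mu,\nu).
$$
\end{theorem}

\begin{proof}
We use \eqref{three} again. For Gaussian vectors, the assertion is contained in
Theorems 6.1 and 6.3 of \cite{Ko1}, so the first term gives the stated limit. Since
$|\varphi_k|\le C$, the other two terms are $O(N|d|+\sum_j|r_j|)$. By \eqref{claim}, this
is $o(N^\gamma B(1))$.
\end{proof}

\begin{remark*}
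For the example at the end of Section 5, the Poisson average and the Mehler--Heine
formula (Theorem 8.1.3 in \cite{Sz}) give the limit
$(1-\vartheta)^\gamma\,\mathbb J_{\alpha,\gamma}((1-\vartheta)\mu,(1-\vartheta)\nu)$.
Thus Theorem \ref{hard} also fails there.
\end{remark*}

\end{document}
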